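\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{theorem}{Theorem}
\renewcommand{\thetheorem}{\Alph{theorem}}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\Aut{{\rm Aut}}
\def\supp{{\rm supp}}
\def\Pow{{\rm Pow}}
\def\Mult{{\rm Mult}}
\def\Gen{{\rm Gen}}
\def\op{{\rm op}}
\def\RR{{\mathbb R}}
\def\NN{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\Om{\Omega}
\def\et{\;\;\&\;\;}

\begin{document}

\title{The first-order theory of free lattice-ordered groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
{\def\thefootnote{}\footnote{2020 AMS Classification: 06F15, 03C60, 03D35, 20B22.}}
\setcounter{footnote}{0}

\begin{abstract}
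We solve Tarski's problems for lattice-ordered groups. Free lattice-ordered groups of distinct finite ranks are not elementarily equivalent, even in the language of groups, and in each rank greater than $1$ the universal theory and the solubility of equations are undecidable. The first result comes from a theorem about all finitely generated o-$2$ transitive $\ell$-permutation groups. Each of them is bi-interpretable with arithmetic expanded by its word problem, and if the word problem is arithmetical then a single sentence characterizes the group among all finitely generated lattice-ordered groups. The second result holds for every lattice-ordered group that is not normal-valued.
\end{abstract}

\section{Introduction}

An {\em $\ell$-group}, or lattice-ordered group, is a group with a lattice order that is invariant under multiplication on both sides. The $\ell$-groups form a variety in the language $\{\cdot,{}^{-1},1,\vee,\wedge\}$, and we write $F_\kappa$ for the free $\ell$-group of rank $\kappa$. Unless we say otherwise, generation, isomorphism and elementary equivalence (written $\equiv$) refer to this language.

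The automorphisms of a totally ordered set $\Om$ form an $\ell$-group $\Aut(\Om,\leq)$ under the pointwise order. If $G$ is an $\ell$-subgroup of it, then $(G,\Om)$ is called an {\em $\ell$-permutation group}. It is {\em o-$2$ transitive} if $G\neq1$ and $G$ is transitive on the pairs $(\alpha,\beta)$ with $\alpha<\beta$.

How much of an $\ell$-permutation group is determined by its first-order theory? Gurevich and Holland \cite{GH} showed that the theory of $\Aut(\RR,\leq)$ identifies the real line among doubly homogeneous chains. Glass and Wilson \cite{GW,GW2} extended this to homogeneous chains. For a large class of transitive groups they also recovered the theory of the chain of o-primitive components, coloured by the theories of the components. Their arguments need elements of small support. This excludes the natural representations of the free $\ell$-groups, given by the following theorem of McCleary \cite{Mc}.

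\begin{thm}\label{McC}
If $2\leq n<\aleph_0$, then $F_n$ has a faithful representation as an o-$2$ transitive $\ell$-permutation group in which no element other than $1$ has bounded support.
\end{thm}

Tarski's questions about free groups have long been asked about these $\ell$-groups. Is the theory of $F_n$ decidable? Is its universal theory decidable? Do distinct finite ranks give distinct theories? These are Problems 1.16, 1.17 and 1.18 in the list of Bludov, Glass, Kopytov and Medvedev \cite{BGKM}; the last is due to Glass. Holland and McCleary \cite{HM} solved the word problem for $F_n$. Glass, Macintyre and Point \cite{GMP} showed that free {\em abelian} $\ell$-groups of distinct finite ranks have distinct theories, undecidable from rank $3$ onwards. As far as we know, all three problems have remained open. Their solutions are consequences of Theorems \ref{A}, \ref{B} and \ref{C} below.

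\begin{cor}\label{tarski}
For non-zero cardinals $\kappa,\lambda$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $F_\kappa\equiv F_\lambda$;
\item[\rm(ii)] $F_\kappa$ and $F_\lambda$ satisfy the same sentences in the language of groups;
\item[\rm(iii)] $\kappa=\lambda$, or $\kappa$ and $\lambda$ are both infinite.
\end{enumerate}
\end{cor}

\begin{cor}\label{freeqfa}
Let $2\leq n<\aleph_0$. Then $F_n$ is bi-interpretable with $(\NN,+,\times)$, and its theory has the Turing degree of true arithmetic. There is a sentence whose only finitely generated model is $F_n$, and the set of free bases of $F_n$ is definable without parameters.
\end{cor}

\begin{cor}\label{freeuniv}
If $\kappa\geq2$, then the universal theory of $F_\kappa$ is undecidable, and no algorithm decides whether an equation with coefficients in $F_2$ has a solution in $F_\kappa$.
\end{cor}

Thus the answers are opposite to those for non-abelian free groups, which are all elementarily equivalent \cite{KM,Se} and have decidable universal theory \cite{Ma}.

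Our main result needs neither freeness nor any hypothesis on supports. Given generators $a_1,\dots,a_n$ of an $\ell$-group, its {\em word problem} is the set $W\subseteq\NN$ of codes of terms $\tau$ with $\tau(a_1,\dots,a_n)=1$. A set is {\em arithmetical} if it is definable in $(\NN,+,\times)$. Bi-interpretations may use parameters.

\begin{theorem}\label{A}
Let $(G,\Om)$ be an o-$2$ transitive $\ell$-permutation group, with $G$ generated by $a_1,\dots,a_n$ and with word problem $W$.
\begin{enumerate}
\item[\rm(a)] $G$ is bi-interpretable with $(\NN,+,\times,W)$.
\item[\rm(b)] Suppose that $W$ is arithmetical. Then there is a formula $\Theta(x_1,\dots,x_n)$ with the following property: for every finitely generated $\ell$-group $H$ and all $b_1,\dots,b_n\in H$, we have $H\models\Theta(b_1,\dots,b_n)$ if and only if $a_i\mapsto b_i$ extends to an isomorphism $G\to H$. In particular, one sentence characterizes $G$ among finitely generated $\ell$-groups, and $G$ is a prime model of its theory.
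\end{enumerate}
\end{theorem}

A finitely generated structure characterized by one sentence in this way is called {\em quasi-finitely axiomatizable}. Part (b) applies whenever $G$ is recursively presented. Some restriction on $W$ is necessary: Example \ref{sharp} gives continuum many non-isomorphic $3$-generator o-$2$ transitive groups with the same theory.

The lattice operations turn out to be almost redundant. Write $G^{\op}$ for the group $G$ with its order reversed.

\begin{theorem}\label{B}
Let $(G,\Om)$ and $(H,\Lambda)$ be o-$2$ transitive $\ell$-permutation groups. The order of $G$ is definable in the language of groups from any parameter $t>1$. The groups $G$ and $H$ satisfy the same sentences in the language of groups if and only if $G\equiv H$ or $G\equiv H^{\op}$.
\end{theorem}

An $\ell$-group is {\em normal-valued} if it satisfies the law $|x||y|\leq|y|^2|x|^2$, where $|x|=x\vee x^{-1}$. Holland \cite{H76} proved that every proper variety of $\ell$-groups consists of normal-valued groups.

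\begin{theorem}\label{C}
Let $G$ be an $\ell$-group that is not normal-valued. Then the set of quasi-identities true in $G$ is not recursive, and so the universal theory of $G$ is undecidable. Moreover, there are $x,y\in G$ such that no algorithm decides whether a single equation with coefficients $x,y$ has a solution in $G$. In both assertions the number of variables can be bounded by an absolute constant.
\end{theorem}

The finite ranks are separated as follows. Theorem \ref{McC} and the solubility of the word problem allow us to apply Theorem \ref{A}(b) to $F_n$. So $F_m\equiv F_n$ implies $F_m\cong F_n$, and hence $m=n$. Since $F_n^{\op}\cong F_n$, Theorem \ref{B} gives the same conclusion in the language of groups. Section 9 contains the details.

The closest antecedents of Theorem \ref{A} concern groups with many elements of small support. Lasserre \cite{La} proved that Thompson's groups $F$ and $T$ are bi-interpretable with arithmetic; see also \cite{AM}. Koberda and de la Nuez Gonz\'alez \cite{KN} interpret arithmetic, define the evaluation of words and derive results on primality and quasi-finite axiomatizability for locally approximating groups of homeomorphisms of manifolds, with an extra hypothesis in dimension one. We take these steps in the same order. The passage from bi-interpretability to quasi-finite axiomatizability is due to Khelif \cite{Kh} (see \cite[Theorem 7.14]{Ni}). Theorem \ref{B} rests on Rubin's work \cite{Ru} on locally moving groups. As reported in \cite{KN}, Rubin also announced that such groups have undecidable theories; together with the action constructed in Section 7, this would give another proof that the full theory of $F_n$ is undecidable. The antecedent of Theorem \ref{C} is the finitely presented $\ell$-group with insoluble word problem of Glass and Gurevich \cite{GG}, which shows that the universal theory of the class of all $\ell$-groups is undecidable.

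The main new device is to impose equations only on the support of an auxiliary element. Such supports may all be unbounded, but they can be made thin enough for any finite configuration at one point to be repeated at every point of the support. This yields a local substitute for the double centralizers of \cite{GW}, which defines the powers of a suitable element. It also allows one group element to record a computation of any finite length.

\section{Preliminaries}

Groups act on the right, $g^f=f^{-1}gf$, $g^+=g\vee1$, and $\NN$ contains $0$. We use two basic facts, for which see \cite{G81,G99}. Every $\ell$-group is isomorphic to an $\ell$-permutation group (Holland \cite{H63}). From any term one can compute a term $\bigvee_i\bigwedge_j u_{ij}$, with group words $u_{ij}$, that is equal to it in all $\ell$-groups.

Let $(G,\Om)$ be an $\ell$-permutation group, and let $\supp(g)$ be the set of points moved by $g$. Then $\supp(g^f)=\supp(g)f$. For $d,e\geq1$ we have
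$$\supp(d\vee e)=\supp(d)\cup\supp(e),\qquad \supp(d\wedge e)=\supp(d)\cap\supp(e);$$
in particular, $e\leq d$ implies $\supp(e)\subseteq\supp(d)$.

We write $f\perp g$ for $|f|\wedge|g|=1$. This holds exactly when $f,g$ have disjoint supports, and it implies that they commute. For $e\geq1$ we write
$$f=_e g\qquad\hbox{for}\qquad fg^{-1}\perp e.$$
This is an equation in $e,f,g$, and it says that $\beta f=\beta g$ for all $\beta\in\supp(e)$. Since disjoint elements commute,
\begin{equation}\label{conj}
f=_e g\quad\hbox{implies}\quad e^f=e^g.
\end{equation}

\begin{lemma}\label{persist}
Let $d\geq1$ and $\alpha\in\supp(d)$. Suppose that $f_i,g_i\in G$ and $\alpha f_i<\alpha g_i$ for $i=1,\dots,r$. Then there is $e\in G$ such that $1<e\leq d$, $\alpha\in\supp(e)$, and $\beta f_i<\beta g_i$ for all $i$ and all $\beta\in\supp(e)$.
\end{lemma}

\begin{proof}
The support of $(g_if_i^{-1})^+$ is $\{\beta\mid\beta f_i<\beta g_i\}$. Take $e=d\wedge\bigwedge_i(g_if_i^{-1})^+$.
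\end{proof}

If $(G,\Om)$ is o-$2$ transitive, then $\Om$ is dense without end points, and for every $k\geq1$ the group $G$ is transitive on strictly increasing $k$-tuples \cite[Lemma 1.10.1]{G81}.

\begin{lemma}\label{separate}
Let $(G,\Om)$ be o-$2$ transitive, let $d\geq1$, and suppose that $d\not\perp g$. Then there is $e\in G$ with $1<e\leq d$ and $e\perp e^g$.
\end{lemma}

\begin{proof}
Take $\alpha\in\supp(d)$ with $\alpha g\neq\alpha$. By o-$2$ transitivity some $h\in G$ moves $\alpha$ up and $\alpha g$ down. Lemma \ref{persist} gives $e$ with $1<e\leq d$ such that $h$ moves all points of $\supp(e)$ up and all points of $\supp(e)g$ down. These two sets are therefore disjoint.
\end{proof}

\section{An interpolation lemma}

The next lemma is the familiar lattice interpolation argument, carried out for many base points at once. It converts inequalities into equalities.

\begin{lemma}\label{interp}
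Let $(G,\Om)$ be an $\ell$-permutation group, let $S\subseteq\Om$, and let $p_0,\dots,p_k$, $q_0,\dots,q_k\in G$. Suppose that whenever $i\neq j$ there is $h_{ij}\in G$ with
$$\beta p_ih_{ij}\geq\beta q_i\quad\hbox{and}\quad\beta p_jh_{ij}\leq\beta q_j\qquad\hbox{for all }\beta\in S.$$
Then there is $w\in G$ with $\beta p_iw=\beta q_i$ for all $i$ and all $\beta\in S$.
\end{lemma}

\begin{proof}
Put $h_{ii}=p_i^{-1}q_i$, so that the inequalities hold also for $i=j$, and let $w=\bigvee_i\bigwedge_jh_{ij}$. Fix $\beta\in S$ and an index $l$. The element $\bigwedge_jh_{lj}$ maps $\beta p_l$ to a point $\geq\beta q_l$. For every $i$ we have $\bigwedge_jh_{ij}\leq h_{il}$, so $\bigwedge_jh_{ij}$ maps $\beta p_l$ to a point $\leq\beta q_l$. Hence $\beta p_lw=\beta q_l$.
\end{proof}

\begin{cor}\label{local}
Let $(G,\Om)$ be o-$2$ transitive, let $d\geq1$ and $\alpha\in\supp(d)$, and let $p_i,q_i\in G$ satisfy
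$$\alpha p_0<\dots<\alpha p_k\quad\hbox{and}\quad\alpha q_0<\dots<\alpha q_k.$$
Then there are $e,w\in G$ such that $1<e\leq d$, $\alpha\in\supp(e)$, and $p_iw=_eq_i$ for all $i$.
\end{cor}

\begin{proof}
For $i<j$ choose $h_{ij}$ mapping $\alpha p_i$ and $\alpha p_j$ into the open interval $(\alpha q_i,\alpha q_j)$. For $i>j$ choose $h_{ij}$ mapping $\alpha p_j$ below $\alpha q_j$ and $\alpha p_i$ above $\alpha q_i$. In both cases $\alpha p_ih_{ij}>\alpha q_i$ and $\alpha p_jh_{ij}<\alpha q_j$. Let $e$ be given by Lemma \ref{persist} for these inequalities, and apply Lemma \ref{interp} with $S=\supp(e)$.
\end{proof}

\section{Local centralizers}

In Sections 4--6, $(G,\Om)$ is o-$2$ transitive and $G$ is generated by the tuple $\bar a=(a_1,\dots,a_n)$. Put
$$z=|a_1|\vee\dots\vee|a_n|\qquad\hbox{and}\qquad N=\{z^k\mid k\in\NN\}.$$
The aim of this section is to define $N$.

The elements $g$ such that $z^{-k}\leq g\leq z^k$ for some $k\in\NN$ form an $\ell$-subgroup containing each $a_i$, and so they make up all of $G$. By transitivity, every orbit of $\langle z\rangle$ in $\Om$ is unbounded above. In particular $\alpha z>\alpha$ for all $\alpha\in\Om$.

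\begin{lemma}\label{connected}
Let $g\in G$ and $K\in\NN$. If $\alpha g\in\{\alpha,\alpha z,\dots,\alpha z^K\}$ for all $\alpha\in\Om$, then $g\in N$.
\end{lemma}

\begin{proof}
Let $\bar\Om$ be the Dedekind completion of $\Om$, without end points. It is connected in the order topology, and the elements of $G$ extend to homeomorphisms of it. A fixed point of $z$ in $\bar\Om$ would bound an orbit in $\Om$ from above, so there is none. Hence the closed sets $\{\alpha\in\bar\Om\mid\alpha g=\alpha z^i\}$, for $0\leq i\leq K$, are pairwise disjoint. Their union is closed and contains $\Om$, so it is $\bar\Om$. By connectedness one of them is $\bar\Om$.
\end{proof}

Let $\Pow(g)$ be the conjunction of $g\geq1$ with
$$(\forall e>1)(\forall w)\Big(\big[w=_e1\et(\forall h)(1\leq h\leq g\to hzw=_ehwz)\big]\longrightarrow gw=_eg\Big).$$
Informally: if, for each $\beta\in\supp(e)$, the element $w$ fixes $\beta$ and commutes with $z$ along the interval $[\beta,\beta g]$, then $w$ also fixes each $\beta g$.

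\begin{prop}\label{powers}
$G\models\Pow(g)$ if and only if $g\in N$.
\end{prop}

\begin{proof}
Let $g=z^k$ with $k\in\NN$, let $e,w$ satisfy the condition in square brackets, and let $\beta\in\supp(e)$. Then $\beta w=\beta$, and taking $h=z^i$ gives $\beta z^{i+1}w=\beta z^iwz$ for $0\leq i<k$. By induction $\beta z^kw=\beta z^k$. Thus $\Pow(g)$ holds.

Now let $g\geq1$ with $g\notin N$. Choose $K$ with $g\leq z^K$. By Lemma \ref{connected} there are $\alpha\in\Om$ and $m$ with $0\leq m<K$ such that
$$\alpha z^m<\alpha g<\alpha z^{m+1}.$$
Since $G$ is transitive on increasing triples, some $y\in G$ maps $\alpha z^m$ below $\alpha z^{-K}$ and maps both $\alpha g$ and $\alpha z^{2K+1}$ into the open interval $(\alpha g,\alpha z^{m+1})$. Lemma \ref{persist}, with $d=z$, gives $e>1$ such that
$$\beta z^my<\beta z^{-K},\qquad\beta g<\beta gy,\qquad\beta z^{2K+1}y<\beta z^{m+1}$$
for all $\beta\in\supp(e)$. Put
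$$c=y^+\qquad\hbox{and}\qquad w=\bigvee_{i=-K}^{K}c^{z^i}.$$

Fix $\beta\in\supp(e)$. The first and third inequalities show that $y$ moves down every point of
$$\Lambda=[\beta z^{-K},\beta z^m]\cup[\beta z^{m+1},\beta z^{2K+1}].$$
So $c$ fixes $\Lambda$ pointwise. Since $\beta z^{-i}\in\Lambda$ for $-K\leq i\leq K$, we have $\beta w=\beta$.

Let $1\leq h\leq g$ and put $\lambda=\beta hz$. Then $\beta z\leq\lambda\leq\beta z^{K+1}$, so $\lambda z^K$ and $\lambda z^{-K-1}$ lie in $\Lambda$. Hence $c^{z^{-K}}$ and $c^{z^{K+1}}$ fix $\lambda$. Now $w,w^z\geq1$ and
$$w\vee c^{z^{K+1}}=w^z\vee c^{z^{-K}},$$
so $\lambda w=\lambda w^z$. That is, $\beta hzw=\beta hwz$.

Thus $e,w$ satisfy the condition in square brackets. However, $\beta gw\geq\beta gc>\beta g$ for $\beta\in\supp(e)$, and so $\Pow(g)$ fails.
\end{proof}

\section{Bi-interpretability with arithmetic}

In this section `definable' means definable in $G$ with parameters $\bar a$. The formulae that we construct depend only on $n$.

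The bijection $k\mapsto z^k$ from $\NN$ to $N$ carries addition and order to the multiplication and order of $G$. For $f,g,h\in N$ let $\Mult(f,g,h)$ be the formula saying that either $f=h=1$ or
$$(\exists e>1)(\exists w)\big(w=_e1\et gw=_eh\et(\forall v\in N)(v<g\to vzw=_evwf)\big).$$

\begin{lemma}\label{mult}
For $r,s,t\in\NN$ we have $G\models\Mult(z^r,z^s,z^t)$ if and only if $t=rs$.
\end{lemma}

\begin{proof}
The first alternative says that $r=t=0$. If the second holds and $\alpha\in\supp(e)$, then induction gives $\alpha z^iw=\alpha z^{ri}$ for $0\leq i\leq s$, so $\alpha z^t=\alpha z^{rs}$. In both cases $t=rs$. Conversely, if $t=rs$ and $r\geq1$, then Corollary \ref{local} with $d=z$, $p_i=z^i$ and $q_i=z^{ri}$ $(0\leq i\leq s)$ provides $e$ and $w$.
\end{proof}

We may therefore use variables for natural numbers in our formulae, with $k$ represented by $z^k$. All arithmetical relations between them are definable; in particular, so are all recursive ones.

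Fix an effective coding by natural numbers of the group words in $x_1,\dots,x_n$.

\begin{lemma}\label{words}
The relation $g=u(\bar a)$, between $g\in G$ and the code of a group word $u$, is definable.
\end{lemma}

\begin{proof}
Let $k$ be the length of $u$, and let $c_i\in\{a_1^{\pm1},\dots,a_n^{\pm1}\}$ be the value of its $i$th letter. For $w\in G$ and $i\in\NN$ write $w[i]=z^iwz^{-2i}$. Consider the following statement: for every $d>1$ there are $e,w$ with $1<e\leq d$ and
\begin{equation}\label{trace}
w[0]=_e1,\qquad w[i+1]=_ew[i]\,c_{i+1}\ \hbox{ for all }i<k,\qquad w[k]=_eg.
\end{equation}
This is first-order in $g$ and the code of $u$. Indeed, the length and the $i$th letter are recursive functions of the code and $i$, and there are only $2n$ possible letters.

If \eqref{trace} holds, then induction on $i$ gives $g=_eu(\bar a)$. If $g\neq u(\bar a)$, this is impossible when $1<e\leq|g\,u(\bar a)^{-1}|$. So the statement implies that $g=u(\bar a)$.

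Conversely, let $g=u(\bar a)$, let $d>1$ and take $\alpha\in\supp(d)$. For $0\leq i\leq k$ put $p_i=z^i$ and $q_i=c_1\cdots c_i\,z^{2i}$. Since $c_{i+1}\geq z^{-1}$ we have $q_{i+1}\geq q_iz$, so both sequences $(\alpha p_i)$ and $(\alpha q_i)$ are strictly increasing. Corollary \ref{local} gives $e,w$ with $1<e\leq d$ and $w[i]=_ec_1\cdots c_i$ for $0\leq i\leq k$. Thus \eqref{trace} holds.
\end{proof}

Let $\tau_0,\tau_1,\dots$ be an effective list of all $\ell$-group terms in $x_1,\dots,x_n$, and put $\nu(k)=\tau_k(\bar a)$. So $\nu$ maps $\NN$ onto $G$, and $W=\{k\mid\nu(k)=1\}$.

\begin{prop}\label{terms}
The map $\nu$ is definable.
\end{prop}

\begin{proof}
There are recursive functions $r(k)$, $s(k,i)$, and group words $u_{kij}$ depending recursively on $k,i,j$, such that
$$\nu(k)=\bigvee_{i\leq r(k)}\ \bigwedge_{j\leq s(k,i)}u_{kij}(\bar a).$$
By Lemma \ref{words} the set $\{u_{kij}(\bar a)\mid j\leq s(k,i)\}$ is definable uniformly in $k,i$. Hence its greatest lower bound $f(k,i)$ is a definable function of $k,i$. So $\nu(k)$, the least upper bound of $\{f(k,i)\mid i\leq r(k)\}$, is a definable function of $k$.
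\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\rm(a)}]
Let ${\mathcal N}=(\NN,+,\times,W)$. Propositions \ref{powers} and \ref{terms} and Lemma \ref{mult} interpret $\mathcal N$ in $G$, on the set $N$. In the other direction, $G$ is interpreted in $\mathcal N$ as the quotient of $\NN$ by the relation $\nu(i)=\nu(j)$. This relation is recursive in $W$, and the operations are induced by recursive functions.

The isomorphism between $G$ and the resulting copy of $G$ inside $G$ is induced by $\nu$, so it is definable. The isomorphism between $\mathcal N$ and its copy inside $\mathcal N$ sends $k$ to the class of a code of the term $(|x_1|\vee\dots\vee|x_n|)^k$. It is induced by a recursive function, so it is definable in $\mathcal N$.
\end{proof}

\section{Axiomatizing $G$}

We now give a direct version of Khelif's argument \cite{Kh} for our setting. For $k\in\NN$ let $B(z^k)$ be the finite set of values at $\bar a$ of the terms of depth at most $k$, where $1,x_1,\dots,x_n$ have depth $0$. By Proposition \ref{terms} the relation $g\in B(h)$, for $g\in G$ and $h\in N$, is definable.

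Let $\bar b$ be an $n$-tuple in an arbitrary $\ell$-group $H$. With $\bar b$ in place of $\bar a$, our formulae define in $H$ an element $z$, a set $N$, sets $B(h)$, and relations $\Mult$ and $\nu$. Let $\Gen(\bar b)$ be a formula expressing the following.
\begin{enumerate}
\item[(1)] $z>1$, and $N$ is a totally ordered submonoid that contains $z$ and has least element $1$. If $h,h'\in N$ and $h<h'$, then $hz\leq h'$.
\item[(2)] $B(1)=\{1,b_1,\dots,b_n\}$. For $h\in N$ the set $B(hz)$ consists of the elements $f$, $f^{-1}$, $fg$, $f\vee g$, $f\wedge g$ with $f,g\in B(h)$. If $h\leq h'$ in $N$, then $B(h)\subseteq B(h')$.
\item[(3)] The union of the sets $B(h)$ for $h\in N$ is $H$, but none of them equals $H$.
\end{enumerate}
Since $G$ is infinite, $G\models\Gen(\bar a)$.

\begin{lemma}\label{standard}
If $H$ is finitely generated and $H\models\Gen(\bar b)$, then $N=\{z^k\mid k\in\NN\}$ and $\bar b$ generates $H$.
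\end{lemma}

\begin{proof}
The sets $B(h)$ form a chain with union $H$, so one of them, say $B(h_0)$, contains a finite generating set. By (2), $H=\bigcup_{k\in\NN}B(h_0z^k)$. Suppose that some $h\in N$ is not of the form $z^k$ with $k\in\NN$. By (1) and induction, $h\geq z^k$ for all $k$. Then $B(h_0h)$ contains every $B(h_0z^k)$, contrary to (3). This proves the first assertion. The second now follows from (2) and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}{\rm(b)}]
Let $\omega(k)$ be a formula of arithmetic that defines $W$. Let $\Theta(\bar b)$ be the conjunction of $\Gen(\bar b)$ with formulae expressing the following.
\begin{enumerate}
\item[(4)] $\Mult$ is the graph of a binary operation $*$ on $N$ satisfying $f*1=1$ and $f*(gz)=(f*g)f$.
\item[(5)] $\nu$ is a function from $N$ to $H$. It maps the codes of $1,x_1,\dots,x_n$ to $1,b_1,\dots,b_n$. If $\tau_k$ is the term $\tau_i\cdot\tau_j$, then $\nu(k)=\nu(i)\nu(j)$, and similarly for ${}^{-1}$, $\vee$ and $\wedge$.
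\item[(6)] For all $k$, we have $\nu(k)=1$ if and only if $\omega(k)$.
\end{enumerate}
In (5) and (6), formulae of arithmetic are read in $(N,\cdot,*)$. By Section 5 we have $G\models\Theta(\bar a)$, so $\Theta$ holds of the image of $\bar a$ under any isomorphism.

Conversely, let $H$ be finitely generated with $H\models\Theta(\bar b)$. By Lemma \ref{standard} and (4), the tuple $\bar b$ generates $H$ and $(N,\cdot,*)$ is the standard model of arithmetic. By (5) and induction on terms, $\nu(k)=\tau_k(\bar b)$ for all $k$. By (6), $\tau_k(\bar b)=1$ if and only if $\tau_k(\bar a)=1$. Hence $\bar a\mapsto\bar b$ extends to an isomorphism.

Finally, the orbit under $\Aut(G)$ of a tuple $(\tau_{k_1}(\bar a),\dots,\tau_{k_r}(\bar a))$ is defined by the formula
$$(\exists\bar x)\big(\Theta(\bar x)\et y_1=\tau_{k_1}(\bar x)\et\cdots\et y_r=\tau_{k_r}(\bar x)\big).$$
So $G$ is a countable atomic model, and hence prime.
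\end{proof}

The hypothesis on $W$ cannot be omitted. The following example uses a zero-one law in the manner of Osin \cite{Os}.

\begin{example}\label{sharp}
For $\xi\in\RR$ let $t_\xi\in\Aut(\RR,\leq)$ be translation by $\xi$, and let $s$ be multiplication by $2$. Let $G_\xi$ be the $\ell$-group generated by $s,t_1,t_\xi$. It contains all maps $\alpha\mapsto2^k\alpha+r$ with $k\in\Z$ and $r\in\Z[\frac12]$. So the orbit of $0$ is dense, and $G_\xi$ acts faithfully on it. Given two non-degenerate compact intervals, one of these affine maps takes the first into the second, and another takes the first onto a superset of the second. By Lemma \ref{interp} with $S=\{0\}$, the action on the orbit of $0$ is o-$2$ transitive.

For each term $\tau$ the set $\{\xi\mid\tau(s,t_1,t_\xi)=1\}$ is closed, by continuity. Quantifying over $G_\xi$ amounts to quantifying over the countable set of terms, so $\{\xi\mid G_\xi\models\sigma\}$ is a Borel set for each sentence $\sigma$. Since $G_{\xi+r}=G_\xi$ for $r\in\Z[\frac12]$, this set is invariant under a dense group of translations, and so it is meagre or comeagre. There are only countably many sentences, so the groups $G_\xi$ have the same theory for all $\xi$ in some comeagre set.

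On the other hand, $\xi$ is determined by the set of pairs of integers $(i,j)$ with $t_1^{\,i}<t_\xi^{\,j}$. A countable $\ell$-group has only countably many pairs of elements, so it is isomorphic to $G_\xi$ for at most countably many $\xi$. We obtain $2^{\aleph_0}$ elementarily equivalent groups $G_\xi$, no two of them isomorphic.
\end{example}

\section{The language of groups}

In this section $(G,\Om)$ is o-$2$ transitive, but $G$ need not be finitely generated.

Following \cite{BEM}, say that $g$ is {\em algebraically disjoint} from $f$ if, whenever $[f,h]\neq1$, the centralizer of $g$ contains elements $f_1,f_2$ such that $[f_1,[f_2,h]]$ is non-trivial and commutes with $g$. This is a first-order condition in the language of groups. A group of homeomorphisms of a space $X$ is {\em locally moving} if each non-empty open set contains the support of a non-trivial element. We need the following result of Rubin \cite[Lemma 2.17]{Ru}, in the form given in \cite[Proposition 1.1]{BEM}.

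\begin{prop}\label{rubin}
Let $f,g$ belong to a locally moving group of homeomorphisms of a Hausdorff space. If $f,g$ have disjoint supports, then $g$ is algebraically disjoint from $f$. If $g$ is algebraically disjoint from $f$, then $f$ and $g^{12}$ have disjoint supports.
\end{prop}

The action on $\Om$ with its order topology need not be locally moving, so we use another space.

\begin{lemma}\label{disjoint}
For $f,g\in G$ we have $f\perp g$ if and only if $g$ is algebraically disjoint from $f$.
\end{lemma}

\begin{proof}
The {\em polars} of $G$ are the sets $S^\perp=\{g\mid g\perp s\hbox{ for all }s\in S\}$ with $S\subseteq G$. They are convex $\ell$-subgroups, and they form a Boolean algebra with intersection as meet and $P\mapsto P^\perp$ as complement (see \cite{G99}). Let $X$ be the Stone space of ultrafilters of this algebra. It is Hausdorff, and $G$ acts on it by conjugation.

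Let $U(g)$ be the clopen set of ultrafilters containing $g^{\perp\perp}$. Then $U(f)g=U(f^g)$, and $U(f)\cap U(g)=\emptyset$ if and only if $f\perp g$. If $1<e\leq d$, then $\emptyset\neq U(e)\subseteq U(d)$. Every non-trivial polar contains some $d>1$, so every non-empty open subset of $X$ contains some $U(d)$ with $d>1$.

We claim that the set of points of $X$ moved by $g$, which is open, is a dense subset of $U(g)$. An ultrafilter outside $U(g)$ contains $g^\perp$, and so is generated by polars contained in $g^\perp$. These are centralized by $g$, so $g$ fixes the ultrafilter. Next let $d>1$ with $U(d)\subseteq U(g)$. Then $d\not\perp g$, and Lemma \ref{separate} gives $e$ with $1<e\leq d$ and $U(e)\cap U(e)g=\emptyset$. So $g$ moves a point of $U(d)$, and the claim follows.

By the claim, the action on $X$ is faithful and locally moving, and $f,g$ have disjoint supports in $X$ if and only if $f\perp g$. Since $g$ and $g^{12}$ have the same support in $\Om$, the conditions $f\perp g$ and $f\perp g^{12}$ are equivalent. Now apply Proposition \ref{rubin}.
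\end{proof}

Thus the formula
$$\pi(f,t):\qquad(\forall w)(\forall e)\,(ft^w\perp e\longrightarrow t^w\perp e)$$
can be written in the language of groups, in a way that does not depend on $G$.

\begin{lemma}\label{order}
If $t>1$, then $\pi(f,t)$ holds if and only if $f\geq1$. If $t<1$, then $\pi(f,t)$ holds if and only if $f\leq1$. If $t$ is incomparable with $1$, then $\pi(t,t)$ fails.
\end{lemma}

\begin{proof}
If $f,t\geq1$, then $1\leq t^w\leq ft^w$ for all $w$, and so $\pi(f,t)$ holds.

We show that $\pi(f,t)$ fails whenever $f$ moves some point $\alpha$ down and $t$ moves some point up. By transitivity there is $g\in G$ with $\alpha g<\alpha gt$. Since $\alpha f<\alpha$, Corollary \ref{local} with $d=|f|$ gives $e,w$ such that
$$\alpha\in\supp(e),\qquad gw=_ef,\qquad gtw=_e1.$$
For $\beta\in\supp(e)$ we have $\beta ft^w=\beta gwt^w=\beta gtw=\beta$, so $ft^w\perp e$. On the other hand $t^w$ maps $\alpha f$ to $\alpha$, so it does not fix $\alpha$, and $t^w\not\perp e$.

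This proves the first and third assertions. The second follows on reversing the order of $\Om$, which does not change the relation $\perp$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The definability of the order follows from Lemma \ref{order}. For a sentence $\sigma$ about $\ell$-groups, let $\sigma^*$ be the sentence about groups which says: there is $t\neq1$ with $\pi(t,t)$ such that $\sigma$ holds for the order with positive cone $\{f\mid\pi(f,t)\}$. By Lemma \ref{order}, $G\models\sigma^*$ if and only if $\sigma$ holds in $G$ or in $G^{\op}$, and likewise for $H$.

If $G$ is elementarily equivalent to neither $H$ nor $H^{\op}$, then some $\sigma$ holds in $G$ and fails in both $H$ and $H^{\op}$. Then $\sigma^*$ holds in $G$ but not in $H$. The converse is clear.
\end{proof}

\section{Universal sentences and equations}

In this section $(G,\Om)$ is an arbitrary $\ell$-permutation group. For $x,y\in G$ put
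$$e=\varepsilon(x,y)=\big(x\wedge y^{-1}\wedge xy\wedge(xy)x^{-1}(xy)^{-1}\big)^+.$$
Thus $\beta\in\supp(e)$ if and only if
\begin{equation}\label{trap}
\beta x>\beta,\qquad\beta y<\beta,\qquad\beta xy>\beta,\qquad\beta xyx<\beta xy.
\end{equation}
These inequalities hold in $\RR$ for $\beta=0$ and the maps $x\colon\alpha\mapsto1+\alpha/3$ and $y\colon\alpha\mapsto4\alpha-1$. So the law $\varepsilon(x,y)=1$ defines a proper variety of $\ell$-groups.

\begin{lemma}\label{tower}
\begin{enumerate}
\item[\rm(a)] If $\beta\in\supp(e)$ and $r\geq1$, then $\beta x^r\notin\supp(e)$. Hence the elements $e^{x^i}$ for $i\in\NN$ are pairwise disjoint.
\item[\rm(b)] Given integers $r_0<\dots<r_k$ and $s_0<\dots<s_k$, there is $w\in G$ with $x^{r_i}w=_ex^{s_i}$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\beta\in\supp(e)$ and $r,s\geq1$. By \eqref{trap} we have $\beta x^s<\beta xyx^s<\beta xy\leq\beta x^ry$. Thus
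\begin{equation}\label{stretch}
\beta y<\beta\qquad\hbox{and}\qquad\beta x^ry>\beta x^s\quad\hbox{for all }r,s\geq1.
\end{equation}
In particular $y$ moves $\beta x^r$ up, and (a) follows. Applying $y^{-1}$ in \eqref{stretch} gives
\begin{equation}\label{shrink}
\beta y^{-1}>\beta\qquad\hbox{and}\qquad\beta x^ry^{-1}<\beta x^s\quad\hbox{for all }r,s\geq1.
\end{equation}
For (b), apply Lemma \ref{interp} with $S=\supp(e)$, $p_i=x^{r_i}$, $q_i=x^{s_i}$ and
$$h_{ij}=x^{-r_j}yx^{s_j}\quad(i>j),\qquad h_{ij}=x^{-r_i}y^{-1}x^{s_i}\quad(i<j).$$
The required inequalities follow from \eqref{stretch} and \eqref{shrink}, respectively.
\end{proof}

We use the standard arithmetical form of a register machine, due to Minsky \cite{Mi} and Conway \cite{Co}. Two disjoint sets are {\em recursively inseparable} if no recursive set contains one and is disjoint from the other. Using such sets to treat many structures at once is a classical device; see \cite{Gu}.

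\begin{lemma}\label{machine}
There are integers $m\geq2$ and $c\geq1$, disjoint sets $A,R\subseteq\{0,\dots,m-1\}$, and positive integers $t_0,\dots,t_{m-1}$ with the following properties. Each $jt_j$ is divisible by $m$, and $t_j=m$ for $j\in A\cup R$. If $T\colon\NN\to\NN$ is defined by $T(i)=it_j/m$ for $i\equiv j\pmod m$, then the sets
\begin{align*}
K_A&=\{k\in\NN\mid T^l(2^kc)\bmod m\hbox{ lies in $A$ for some }l\geq0\},\\
K_R&=\{k\in\NN\mid T^l(2^kc)\bmod m\hbox{ lies in $R$ for some }l\geq0\}
\end{align*}
are disjoint and recursively inseparable.
\end{lemma}

\begin{proof}
Take two disjoint recursively enumerable sets that are recursively inseparable. There is a register machine with two halting states which, started with $k$ in the first register and the others empty, reaches the first halting state exactly when $k$ is in the first set, and the second exactly when $k$ is in the second. In each other state the machine either adds $1$ to a register and passes to a prescribed state, or tests a register for zero, subtracts $1$ if it is non-zero, and passes to a state determined by the test.

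Assign distinct primes to the states and the registers, with $2$ assigned to the first register. Let $m$ be their product and $c$ the prime of the initial state. Code a configuration by $p\prod_ip_i^{r_i}$, where $p$ is the prime of its state and $p_i,r_i$ are the prime and content of the $i$th register. The residue $j$ of the code modulo $m$ determines the state and the set of empty registers. So one step multiplies the code by a positive rational that depends only on $j$ and whose denominator divides both $j$ and $m$. Write this rational as $t_j/m$. Let $A$ and $R$ be the sets of residues of codes in the two halting states, and put $t_j=m$ wherever $t_j$ has not yet been defined.
\end{proof}

For $k\in\NN$ let $\Sigma_k(x,y)$ be the following system in the $2m+1$ unknowns $f$, $d_j$, $w_j$ $(0\leq j<m)$, where $e$ stands for $\varepsilon(x,y)$:
\begin{gather}
f\geq1,\qquad d_j\geq1;\label{S1}\\
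d_0\leq e\vee d_{m-1}^{\,x},\qquad d_j\leq d_{j-1}^{\,x}\ \hbox{ and }\ d_j\wedge e=1\ \hbox{ for }j\neq0;\label{S2}\\
x^jw_j=_ex^{T(j)},\qquad x^mw_j=_{d_j}w_jx^{t_j};\label{S3}\\
e^{x^{2^kc}}\leq f\leq\bigvee_{j\notin R}d_j,\qquad(f\wedge d_j)^{w_j}\leq f.\label{S4}
\end{gather}
The number $i$ is represented by $e^{x^i}$. The element $d_j$ marks the numbers of residue $j$ in an initial segment, $w_j$ applies $T$ to them, and $f$ marks the run of the machine. Representing recursive functions by conjugation is also the method of \cite{GG}. Here Lemma \ref{tower} allows us to find the conjugating elements inside the given group.

\begin{prop}\label{simulate}
Let $x,y\in G$.
\begin{enumerate}
\item[\rm(a)] If $k\in K_A$, then $\Sigma_k(x,y)$ has a solution in $G$.
\item[\rm(b)] If $k\in K_R$ and $\Sigma_k(x,y)$ has a solution in $G$, then $\varepsilon(x,y)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
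We note that $T(i+m)=T(i)+t_j$ when $i\equiv j\pmod m$.

(a) Since $T$ fixes all numbers with residue in $A\cup R$, the set $O=\{T^l(2^kc)\mid l\geq0\}$ is finite and has no element with residue in $R$. Let $M=\max O$ and write $e_i=e^{x^i}$. Put
$$f=\bigvee_{i\in O}e_i,\qquad d_j=\bigvee\{e_i\mid0\leq i\leq M,\ i\equiv j\!\!\pmod m\},$$
where an empty join is $1$. As $T$ is strictly increasing on each residue class, Lemma \ref{tower}(b) gives $w_j\in G$ such that
$$x^iw_j=_ex^{T(i)}\qquad\hbox{whenever }0\leq i\leq M+m\hbox{ and }i\equiv j\!\!\pmod m.$$

Condition \eqref{S1} is clear. Condition \eqref{S2} holds because $e_0=e$, $e_{i+1}=e_i^{\,x}$ and the $e_i$ are pairwise disjoint. The first part of \eqref{S3} holds by the choice of $w_j$. A point of $\supp(d_j)$ has the form $\beta x^i$ with $\beta\in\supp(e)$, $0\leq i\leq M$ and $i\equiv j$, and then
$$\beta x^ix^mw_j=\beta x^{T(i)+t_j}=\beta x^iw_jx^{t_j}.$$
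This is the second part. The first part of \eqref{S4} is clear. By disjointness and distributivity, $f\wedge d_j$ is the join of the $e_i$ with $i\in O$ and $i\equiv j$. For such $i$, \eqref{conj} gives $e_i^{w_j}=e_{T(i)}\leq f$. So \eqref{S4} holds.

(b) Suppose that we have a solution and a point $\alpha\in\supp(e)$. Write $\alpha_i=\alpha x^i$ for $i\in\NN$. We claim that
\begin{equation}\label{claim}
\alpha_i\in\supp(d_j)\quad\hbox{implies}\quad i\equiv j\!\!\pmod m\ \hbox{ and }\ \alpha_iw_j=\alpha_{T(i)}.
\end{equation}
Read the subscripts of the elements $d_j$ modulo $m$. If $\alpha_i\in\supp(d_j)$ and $i\geq1$, then $\alpha_i\notin\supp(e)$ by Lemma \ref{tower}(a), and so $\alpha_{i-1}\in\supp(d_{j-1})$ by \eqref{S2}. Repeating this, we find that $\alpha_{i-l}\in\supp(d_{j-l})$ for $0\leq l\leq i$. In particular $d_{j-i}\wedge e\neq1$, so $i\equiv j$ by \eqref{S2}. It follows also that $\alpha_j,\alpha_{j+m},\dots,\alpha_i$ all lie in $\supp(d_j)$. By \eqref{S3} we have $\alpha_jw_j=\alpha_{T(j)}$, and $\alpha_{r+m}w_j=\alpha_rw_jx^{t_j}$ for each of these points $\alpha_r$. Now \eqref{claim} follows by induction.

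Suppose that $\alpha_i\in\supp(f)$. By \eqref{S4}, $\alpha_i\in\supp(f\wedge d_j)$ for some $j\notin R$. By \eqref{claim} and \eqref{S4}, the residue of $i$ is $j$ and $\alpha_{T(i)}=\alpha_iw_j\in\supp(f)$. Since $\alpha_{2^kc}\in\supp(f)$, no number $T^l(2^kc)$ has residue in $R$. Hence $k\notin K_R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Represent $G$ as an $\ell$-permutation group. Since $G$ is not normal-valued, it lies in no proper variety \cite{H76}. So there are $x,y\in G$ with $\varepsilon(x,y)\neq1$.

An inequality $u\leq v$ is equivalent to $(uv^{-1})^+=1$, and finitely many equations $u_i=1$ are equivalent to $\bigvee_i|u_i|=1$. So $\Sigma_k(x,y)$ is equivalent to one equation $\Phi_k(x,y,\bar v)=1$ in $2m+1$ unknowns $\bar v$, computable from $k$. By Proposition \ref{simulate}, the set of $k$ for which this equation is soluble in $G$ contains $K_A$ and is disjoint from $K_R$. It is therefore not recursive. Similarly, the quasi-identity
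$$(\forall x,y,\bar v)\,\big(\Phi_k(x,y,\bar v)=1\longrightarrow\varepsilon(x,y)=1\big)$$
holds in $G$ for $k\in K_R$ and fails in $G$ for $k\in K_A$.
\end{proof}

\section{Applications}

We begin with the results on free $\ell$-groups stated in the Introduction.

\begin{proof}[Proof of Corollary \ref{freeqfa}]
By Theorem \ref{McC} we may apply Theorem \ref{A} to $F_n$ and a free basis $\bar a$. The set $W$ is recursive \cite{HM}, so $F_n$ is bi-interpretable with $(\NN,+,\times)$. The required sentence is the conjunction of $(\exists\bar x)\Theta(\bar x)$ with the axioms for $\ell$-groups. In $F_n$ the formula $\Theta$ defines the set of images of $\bar a$ under automorphisms, which is the set of free bases.

A sentence of arithmetic is true if and only if it holds in $(N,\cdot,*)$ for some tuple satisfying $\Theta$. This reduces true arithmetic to the theory of $F_n$. The interpretation of $F_n$ in $(\NN,+,\times)$ gives the opposite reduction.
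\end{proof}

\begin{proof}[Proof of Corollary \ref{tarski}]
Clearly (i) implies (ii). That (iii) implies (i) is a standard fact about free algebras. Indeed, let $\aleph_0\leq\kappa\leq\lambda$. Given a finite tuple in $F_\kappa$ and an element of $F_\lambda$, some permutation of the basis of $F_\lambda$ fixes the tuple and moves the element into $F_\kappa$. So $F_\kappa$ is an elementary substructure of $F_\lambda$ by the Tarski--Vaught test.

Now assume (ii), with $\kappa=n$ finite; we must show that $\lambda=n$. Since $F_1$ is the only abelian group among those considered, we may assume that $n,\lambda\geq2$.

Compare elements of $F_n$ by their least preimages under $\nu$. This is a total order on the set $F_n$. By Proposition \ref{terms} and Theorem \ref{B}, it is defined with parameters by a formula in the language of groups. By (ii), the same formula defines a total order on the set $F_\lambda$ for some choice of parameters. If $\lambda$ were infinite, an automorphism of $F_\lambda$ would fix these parameters and interchange two basis elements, and so could not preserve this order. Hence $\lambda$ is finite.

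The $\ell$-group $F_\lambda^{\op}$ is free on the same basis as $F_\lambda$. So $F_n\equiv F_\lambda$ by Theorems \ref{McC} and \ref{B}, and $F_n\cong F_\lambda$ by Corollary \ref{freeqfa}. Now $F_n$ maps onto the lexicographically ordered group $\Z^n$. Every subgroup of a totally ordered group is an $\ell$-subgroup, so $\Z^n$ is generated as a group by $\lambda$ elements. Thus $n\leq\lambda$, and by symmetry $n=\lambda$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{freeuniv}]
Let $x,y$ be distinct elements of a basis of $F_\kappa$. Then $\varepsilon(x,y)\neq1$, because $\varepsilon=1$ is not a law of $\Aut(\RR,\leq)$. The proof of Theorem \ref{C} applies with these $x,y$.
\end{proof}

Finally, Sabbagh asked whether elementarily equivalent finitely presented $\ell$-groups must be isomorphic, and what can be said about quasi-finitely axiomatizable $\ell$-groups \cite[Problems 1.54 and 1.57]{BGKM}. We do not settle the first question in general, but the answer is positive as soon as one of the two groups has a faithful o-$2$ transitive representation.

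\begin{cor}
Let $G$ be a finitely generated, recursively presented $\ell$-group with a faithful o-$2$ transitive representation. Then every finitely generated $\ell$-group elementarily equivalent to $G$ is isomorphic to $G$, and $G$ has no proper elementary substructure. Every finitely generated $\ell$-subgroup of $G$ is definable with parameters in the language of groups.
\end{cor}

\begin{proof}
The word problem is recursively enumerable, so Theorem \ref{A}(b) applies and gives the first assertion. An elementary substructure contains a tuple satisfying $\Theta$ in $G$, and such a tuple generates $G$. A finitely generated $\ell$-subgroup is the image under $\nu$ of a recursively enumerable set, so the last assertion follows from Proposition \ref{terms} and Theorem \ref{B}.
\end{proof}

\end{document}
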